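# Selection of stationary and switching synchronization states in ensembles of nonidentical phase oscillators with strong repulsive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all attractors of four nonidentical Kuramoto–Sakaguchi oscillators with sufficiently strong repulsive coupling, for every repulsive phase shift and for natural frequencies outside finitely many hyperplanes. Almost every trajectory tends to a limit cycle of type 2:2, 2:1:1 or 3:1. The type is selected by comparing ratios of frequency combinations with one universal constant $\rho\in[0.55,0.62]$, which does not depend on the phase shift. The attractor is unique except in one explicit region, where two 3:1 cycles coexist. The states 4:0 and 1:1:1:1 are never attracting in this limit. Periods and mean frequencies are derived with error estimates. For larger ensembles we prove a parity effect. Strong repulsion admits no stable phase locking of an even number $N\ge6$ of oscillators with distinct frequencies, whereas for every odd $N\ge3$ it locks an open set of frequencies.

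> Four strongly repelling oscillators form two anti-phase pairs, and a frequency mismatch makes one pair overtake the other. At each overtaking the oscillators either keep their partners or exchange them. We show that a single planar differential equation decides between these outcomes. The resulting rule predicts the synchronization state from the natural frequencies alone.

## I. Introduction

The Kuramoto model [1] and its extension by a phase shift [2] are standard descriptions of weakly interacting oscillators. Strong attraction locks all frequencies. Strong repulsion suppresses the mean field, so that even a small frequency mismatch can control the long-time motion.

For identical oscillators the repulsive dynamics is described by Watanabe–Strogatz theory [3], and the set of states with zero mean field is well known [4,5]. Less is known about nonidentical oscillators. Sensitivity to detuning in small ensembles was studied in Ref. [5], and long-period orbits caused by disorder on repulsive lattices in Ref. [6]. Tsimring et al. [7] reported that frequency mismatch destroys phase locking in sufficiently large ensembles at any strength of repulsion.

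The closest work is that of Bobrova and Osipov [8]. For four oscillators and phase shift $\alpha=1.6$, they found numerically the states 4:0, 2:2, 3:1 and 2:1:1. They divided these into stationary and switching states, described their slow–fast character, and gave frequency formulas for the stationary ones. They did not obtain a criterion for which state occurs, a proof of existence or stability of the cycles, or the frequencies of the switching states.

Several of our tools come from earlier work. The Lyapunov function below is a variant of that in Ref. [3]. Rescaling near a crossing of slow manifolds follows the approach of Ref. [9], and area contraction as a stability test follows Ref. [10]. The representation of the Jacobian as a diagonal matrix plus a matrix of rank two, and the associated index count, appear in Refs. [11,12].

The new results are a proved classification of the attractors of four strongly coupled oscillators, with the parameter region of each (Theorem 1), and a parity theorem for larger ensembles (Theorem 2). The latter shows how far the conclusion of Ref. [7] holds as a statement about all frequency sets.

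## II. Model

We consider

$$\dot\varphi_j=\gamma_j+\frac dN\sum_{k\ne j}\sin(\varphi_k-\varphi_j-\alpha),\qquad d>0,\quad \alpha\in(\pi/2,\pi].\tag{1}$$

In terms of the mean field $Z=N^{-1}\sum_k e^{\mathrm i\varphi_k}$, the right-hand side is $\gamma_j+\frac dN\sin\alpha+d\operatorname{Im}(Ze^{-\mathrm i(\varphi_j+\alpha)})$. We write $R=|Z|$, and $\bar\gamma$ for the average natural frequency.

Except in Theorem 2 and its proof, $N=4$ and $\gamma_1\ge\gamma_2\ge\gamma_3\ge\gamma_4$. Put $\varphi_j=\vartheta+m_j\cdot x$, where $x\in\mathbb R^3$ and

$$m_1=(1,1,1),\quad m_2=(1,-1,-1),\quad m_3=(-1,1,-1),\quad m_4=(-1,-1,1).$$

The phase differences determine $x$ modulo the lattice generated by $(\pi,0,0)$, $(0,\pi,0)$ and $\frac\pi2(1,1,1)$. The mismatch is described by

$$\nu_1=\frac{\gamma_1+\gamma_2-\gamma_3-\gamma_4}4,\quad \nu_2=\frac{\gamma_1-\gamma_2+\gamma_3-\gamma_4}4,\quad \nu_3=\frac{\gamma_1-\gamma_2-\gamma_3+\gamma_4}4,$$

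and the ordering gives $\nu_1\ge\nu_2\ge|\nu_3|$.

Expanding the exponentials gives $Z=e^{\mathrm i\vartheta}(C-\mathrm iS)$, where

$$C=\cos x_1\cos x_2\cos x_3,\qquad S=\sin x_1\sin x_2\sin x_3.$$

Let $\varepsilon=1/(d|\cos\alpha|)$, $\beta=-\tan\alpha$ and $\kappa=1+\beta^2$. A prime denotes differentiation in the fast time $\tau=t/\varepsilon$. Then Eq. (1) becomes

$$x'=\varepsilon\nu-P\nabla C-Q\nabla S,\qquad P=C+\beta S,\quad Q=S-\beta C,\tag{2}$$

$$\dot\vartheta=\bar\gamma+\tfrac d4\sin\alpha-dR^2\sin\alpha.\tag{3}$$

Only $\varepsilon\nu$ enters Eq. (2), so strong coupling is equivalent to small mismatch.

## III. Synchronization

The mean frequencies are $\Omega_j=\lim_{t\to\infty}\varphi_j(t)/t$. As in Ref. [8], a state is labelled by the sizes of the groups with equal mean frequency, and 4:0 means that all four agree. A *locked state* has constant phase differences. Stability and periodicity always refer to phase differences.

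**Theorem 1.** *There is a universal constant $\rho\in[0.55,0.62]$, defined in Lemma 3, with the following property. Fix $\alpha\in(\pi/2,\pi]$ and frequencies such that $\nu_3\ne0$ and none of $\nu_2/\nu_1$, $|\nu_3|/\nu_2$, $|\nu_3|/\nu_1$ equals $\rho$. For all sufficiently large $d$ there are exactly eight locked states, all hyperbolic and unstable. Every trajectory outside their stable manifolds, hence almost every trajectory, tends to an exponentially stable limit cycle. The limit cycles are exactly those in the table, where $\ell$ is the increment of $x$ over one period.*

| Case | Frequencies | Cycles | State | $\ell$ |
|---|---|---|---|---|
| (a) | $\nu_2<\rho\nu_1$ | one | 2:2 | $\pi(1,0,0)$ |
| (b) | $\nu_2>\rho\nu_1,\ \lvert\nu_3\rvert<\rho\nu_2$ | one | 2:1:1 | $\pi(1,1,0)$ |
| (c) | $\nu_2>\rho\nu_1,\ \rho\nu_2<\lvert\nu_3\rvert<\rho\nu_1$ | one | 3:1 | $\frac\pi2(1,1,\operatorname{sgn}\nu_3)$ |
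| (d) | $\lvert\nu_3\rvert>\rho\nu_1$ | two | 3:1 | $\frac\pi2(1,1,\operatorname{sgn}\nu_3)$ |

*The period and mean frequencies of each cycle satisfy*

$$T=\sum_{i=1}^3\frac{\ell_i}{\nu_i}+O(d^{-1/3}),\qquad \Omega_j=\Omega_0+\frac{m_j\cdot\ell}T,\qquad \Omega_0=\bar\gamma+\frac{d\sin\alpha}4+O(d^{-1/3}).\tag{4}$$

This section reduces the theorem to a map on six symbols. The cycles of that map are listed in Secs. IV and V.

The reflection $x_3\mapsto-x_3$ changes only the signs of $\nu_3$ and $\beta$ in Eq. (2). In the proof we therefore assume $\nu_3>0$ and allow any real $\beta$. Positive constants denoted by $K$ are independent of $\varepsilon$.

### A. Drift along the anti-phase network

Let $(i,j,k)$ denote a permutation of $(1,2,3)$. The set $\mathcal N=\{R=0\}$ consists of three circles $\mathcal N_i=\{x_j=0,\ x_k=\pi/2\}$, parametrized by $x_i$ modulo $\pi$. They correspond to the anti-phase pairings 12|34, 13|24 and 14|23.

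The circles $\mathcal N_i$ and $\mathcal N_j$ cross at the *vertex* $V_{ij}=\{x_i=x_j=0,\ x_k=\pi/2\}$. The three vertices cut $\mathcal N$ into six arcs of length $\pi/2$. We orient $\mathcal N_i$ by increasing $x_i$ and denote by $(i,j)$ its arc that ends at $V_{ij}$.

**Lemma 1.** *Fix $r_0>0$. For small $\varepsilon$, every orbit either tends to one of five unstable hyperbolic equilibria or eventually remains in $\{R<r_0\}$.*

*Proof.* First let $\varepsilon=0$. Since $PC+QS=R^2$, Eq. (2) gives

$$(\sin^2x_i)'=2R^2\sin^2x_i-2QS.\tag{5}$$

Hence $\Delta=\max_i\sin^2x_i-\min_i\sin^2x_i$ obeys $\Delta'=2R^2\Delta$. Moreover, $\Delta=1$ exactly on $\mathcal N$.

The set $\Delta=0$ consists of four invariant circles $x=\psi m_j$, with $\psi$ taken modulo $\pi/2$. On each of them

$$\psi'=\tfrac14\sin2\psi\,(2\cos2\psi+\beta\sin2\psi).$$

Their common point $x=0$ is a source, with linearization $x'=x$. Each circle contains one more equilibrium, which is hyperbolic and attracting within the circle. By Eq. (5), both of its transverse eigenvalues equal $2R^2>0$.

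Thus the source, the four saddles and $\mathcal N$ form a Morse decomposition, and their union is the chain recurrent set. That set is upper semicontinuous in the vector field, and limit sets are connected and chain recurrent [13]. For small $\varepsilon$, each limit set therefore lies near $\mathcal N$ or near one of the five hyperbolic equilibria. In the latter case it equals the continuation of that equilibrium. ∎

**Lemma 2.** *Fix $\eta>0$ and let $\varepsilon$ be small. An orbit starting sufficiently close to an arc of $\mathcal N_i$ satisfies*

$$R(\tau)\le K\big(R(0)e^{-\tau/K}+\varepsilon\big),\qquad x_i'=\varepsilon\nu_i+O(R^2),$$

*as long as $x_i$ stays at distance at least $\eta$ from the ends of the arc.*

*Proof.* Near this part of the arc, the Gram matrix $\mathcal G$ of $\nabla C,\nabla S$ is positive definite, and $R$ is comparable to the distance from the arc. The vector $\zeta=(C,S)^T$ obeys $\zeta'=-\mathcal G(P,Q)^T+O(\varepsilon)$. Consequently

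$$(\zeta^T\mathcal G^{-1}\zeta)'=-2R^2+O(\varepsilon R+R^3),$$

which gives the first estimate. The second holds because $P$, $Q$, $\partial_iC$ and $\partial_iS$ all vanish on the arc. ∎

### B. Reduction near a vertex

Near $V_{ij}$ put $u=x_i$, $v=x_j$ and $w=x_k-\pi/2$. Then

$$C=-\cos u\cos v\sin w,\qquad S=\sin u\sin v\cos w.$$

At $\varepsilon=0$ the vertex has eigenvalues $0,0,-1$. There is a center manifold $w=h(u,v,\varepsilon)$, of any prescribed finite smoothness, that contains all nearby equilibria [14]. For $\varepsilon=0$ these include the $u$ and $v$ axes, so $h(u,v,0)$ is divisible by $uv$. In particular, $R=O(|uv|+\varepsilon)$ on the manifold.

On this manifold at $\varepsilon=0$, the functions $P,Q$ are divisible by $uv$. Also $C_u,S_u$ are divisible by $v$, and $C_v,S_v$ by $u$. The quadratic terms of the invariance equation $w'=h_uu'+h_vv'$ show that $P$ has no quadratic part. Hence $Q=\kappa S-\beta P$ has quadratic part $\kappa uv$, and the reduced system is

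$$u'=\varepsilon\nu_iA_1-\kappa uv^2G_1,\qquad v'=\varepsilon\nu_jA_2-\kappa u^2vG_2.$$

Here $A_1,A_2,G_1,G_2$ are $C^1$ functions of $(u,v,\varepsilon)$ equal to 1 at the origin.

Set $\delta=(\varepsilon\nu_i/\kappa)^{1/3}$, $(u,v)=\delta(X,Y)$ and $b=\nu_j/\nu_i$. With a dot on $X,Y$ referring to the time $\kappa\delta^2\tau$,

$$\dot X=A_1-XY^2G_1,\qquad \dot Y=bA_2-X^2YG_2.\tag{6}$$

As $\varepsilon\to0$, this converges in $C^1$ on bounded sets to

$$\dot X=1-XY^2,\qquad \dot Y=b-X^2Y.\tag{7}$$

The phase shift does not appear in Eq. (7).

Fix a small $\eta$ and let $U_{ij}$ be the cube $|u|,|v|,|w|\le3\eta$. We may assume that the four coefficients lie in $[2/3,3/2]$ there. By invariance, $z=w-h$ obeys $z'=(-1+O(\eta))z$. We may therefore also assume that $|z|$ decays at least as $e^{-\tau/2}$ in the cube.

For large $L=L(b)$, define the *$X$-channels* by $|X|\ge L$, $|X|^3Y^2\le1$. The following estimates require only that the coefficients lie in $[1/2,2]$. Inside the channels, $1/4\le\dot X\le3$. Where $|X|\ge L$ and $|X|^3Y^2\ge1$, the time derivative of $\ln(|X|^3Y^2)$ is

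$$\frac{3A_1}X-3Y^2G_1+\frac{2bA_2}Y-2X^2G_2\le\frac6L+4b|X|^{3/2}-X^2\le-1.\tag{8}$$

Thus orbits move along the channels and cannot leave through their sides. The same holds for the *$Y$-channels*, defined by exchanging $X$ and $Y$, in which $\dot Y\ge b/4$.

### C. Switching threshold

System (7) has one equilibrium, $(X_s,Y_s)=(b^{2/3},b^{-1/3})$. Its Jacobian determinant is $-3X_s^2Y_s^2$, so it is a saddle.

**Lemma 3.** *For each $b>0$, exactly one orbit of Eq. (7) comes from $X=-\infty$ inside the negative $X$-channel. It tends to the saddle for exactly one value $b=\rho$. It enters the interior of the positive $X$-channel if $b<\rho$, and of the positive $Y$-channel if $b>\rho$. Moreover, $0.55\le\rho\le0.62$.*

*Proof. The incoming orbit.* Where $XY^2<1$, orbits are graphs of solutions of

$$\frac{dY}{dX}=F(X,Y)=\frac{b-X^2Y}{1-XY^2}.$$

The solutions starting at $(-n,0)$ remain in $0\le Y\le b/X^2$ for $X<0$, and they increase with $n$. Their limit $Y_b$ lies in the channel if $L\ge b^2$. In the channel, for large $L$,

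$$F_Y=\frac{-X^2-X^3Y^2+2bXY}{(1-XY^2)^2}\le-1.$$

Two solutions that stay there for all $X\le-L$ must therefore coincide. Uniqueness and compactness imply that $Y_b$ depends continuously on $b$. Since $F$ increases with $b$, $Y_b$ is nondecreasing in $b$ wherever these graphs are defined.

*Three outcomes.* The orbit enters the invariant quadrant $X,Y>0$ with $\dot X,\dot Y>0$. There

$$\ddot X=-Y^2\dot X-2XY\dot Y,\qquad \ddot Y=-2XY\dot X-X^2\dot Y.$$

If one velocity vanishes, it immediately becomes negative, and the two signs never change again. There are three possibilities.

1. *Straight passage.* $\dot Y$ vanishes first, at a point with $X>X_s$. Then $X$ keeps increasing. It is unbounded, since a bounded monotone orbit would tend to an equilibrium. By Eq. (8), the orbit enters the positive $X$-channel.
2. *Turning.* $\dot X$ vanishes first, at a point with $X<X_s$ and $Y>Y_s$. In the same way, the orbit enters the positive $Y$-channel.
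3. *Connection.* Both velocities stay positive. The orbit is then bounded and tends to the saddle.

*Uniqueness of the threshold.* Suppose the orbit for $b$ does not pass straight. Then its graph reaches the curve $XY^2=1$, possibly in the limit, at some $X_1\le b^{2/3}$. Let $\tilde b>b$. If the orbit for $\tilde b$ did not turn, its graph would satisfy $XY^2<1$ for all $X<\tilde b^{2/3}$. At $X_1$ this contradicts $Y_{\tilde b}\ge Y_b$. Hence every $\tilde b>b$ turns.

Let $\rho$ be the infimum of the turning values. All $b>\rho$ turn, and all $b<\rho$ pass straight. Both outcomes are open conditions, so $b=\rho$ gives the connection once we know that $0<\rho<\infty$.

*Bounds.* For $X\le0$ we have $0\le dY_b/dX\le b-X^2Y_b$. Therefore

$$Y_b(-p)\le b\int_0^\infty e^{-p^2s-ps^2-s^3/3}\,ds\qquad(p\ge0).$$

Using $p^2s+s^3/3\ge ps^2$, we obtain $|X|Y_b^2\le\mu:=\pi b^2/8$. It follows that $dY_b/dX\ge(b-X^2Y_b)/(1+\mu)$. Integrating both differential inequalities gives

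$$bI(1+\mu)^{-2/3}\le Y_b(0)\le bI,\qquad I=3^{1/3}\Gamma(4/3)\approx1.2879.\tag{9}$$

Consider the segment $Y=Y_s+k(X-X_s)$, $0\le X<X_s$. Its intercept is $(1-kb)b^{-1/3}$, and on it

$$\dot Y-k\dot X=b-k+XY(kY-X).\tag{10}$$

Take $b=0.55$ and $k=3/4$. The product $XY(kY-X)$ is positive and log-concave on the open segment, and equals $k-b$ at the saddle. Its logarithmic derivative at the saddle is

$$Y_s^{-1}\Big[\frac1b+k-\frac{1-k^2}{k-b}\Big]>0.$$

So the product increases along the segment, and expression (10) is negative. By Eq. (9), $Y_b(0)<0.709$, while the intercept exceeds $0.716$. The orbit stays below the segment and cannot turn. Thus $\rho\ge0.55$.

Now take $b=k=0.62$. Expression (10) equals $XY(bY-X)$, which is positive on the open segment. By Eq. (9), $Y_b(0)>0.726$, while the intercept is less than $0.723$. The orbit stays above the segment. Straight passage would require $Y_b(X_s)<Y_s$, so it is impossible. Thus $\rho\le0.62$. ∎

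### D. Limit cycles

Define a map on the six arcs by

$$(i,j)\longmapsto\begin{cases}(i,k),&\nu_j<\rho\nu_i\quad\text{(partners are kept)},\\ (j,k),&\nu_j>\rho\nu_i\quad\text{(partners are exchanged)}.\end{cases}\tag{11}$$

**Proposition 1.** *Under the assumptions of Theorem 1 and for small $\varepsilon$, Eq. (2) has exactly eight equilibria, all hyperbolic and unstable. Each cycle of the map (11) is followed by exactly one limit cycle, which is exponentially stable and satisfies Eq. (4). Every orbit tends to one of these equilibria or limit cycles.*

*Proof. Passage through a vertex.* Let $\Sigma_{ij}$ be the closed disc of radius $\varepsilon^{2/3}$ perpendicular to the arc $(i,j)$ at its midpoint. By Lemma 2, an orbit from $\Sigma_{ij}$ reaches $u=-\eta$ with $R=O(\varepsilon)$. At that point $|X|^3Y^2=O(\delta)$, so it lies in the negative $X$-channel.

The orbit has already spent a fast time of order $1/\varepsilon$ in $U_{ij}$, so $z=O(e^{-1/(K\varepsilon)})$. From then on it satisfies Eq. (6) with exponentially small additions to $A_1,A_2$. It therefore follows the channel to $X=-L$.

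Take this moment as time zero. Any limit of such orbits as $\varepsilon\to0$ solves Eq. (7) and lies in the channel at all negative times. It must be the orbit of Lemma 3. By compactness, the convergence is uniform over initial points.

After a bounded rescaled time, the orbit thus enters the outgoing channel prescribed by Eq. (11). It follows that channel to distance $2\eta$ from the vertex. Lemma 2 then carries it to the midpoint of the next arc with $R=O(\varepsilon)$, hence into the next disc. This defines a smooth map $\Pi$ between discs. Throughout the passage, $R=O(\varepsilon^{2/3})$.

*Duration.* In an $X$-channel,

$$u'=\varepsilon\nu_i+O(R^2+R|v|)=\varepsilon\nu_i\big[1+O(\delta+X^{-2})\big],$$

and similarly in a $Y$-channel. Since $\int_{|u|\ge L\delta}X^{-2}du=O(\delta)$, the time $t$ spent in a channel equals its length divided by the drift speed, up to $O(\delta)$. The same holds away from the vertex by Lemma 2. The motion between the channels takes $t=O(\varepsilon/\delta^2)=O(\delta)$. Each arc of $\mathcal N_i$ therefore contributes $\pi/(2\nu_i)+O(d^{-1/3})$.

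*Contraction.* The symmetric part of the Jacobian of Eq. (2) is

$$-\nabla C\,\nabla C^T-\nabla S\,\nabla S^T+O(R).$$

The logarithmic growth rate of a two-dimensional area is at most the sum of the two largest eigenvalues of this matrix [10]. That sum is $-\lambda_{\min}(\mathcal G)+O(R)$.

A passage lasts a fast time $O(1/\varepsilon)$. During it $\lambda_{\min}(\mathcal G)\ge0$, and $\lambda_{\min}(\mathcal G)\ge1/K$ for a time of order $1/\varepsilon$. Areas are therefore multiplied by at most $e^{-1/(K\varepsilon)}$.

Let $f$ be the vector field (2) and let $\xi$ be tangent to the initial disc. The linearized flow maps $f\wedge\xi$ to $f\wedge D\Pi\,\xi$. The component of $f$ normal to the final disc is at least $\varepsilon\nu_3/2$, so

$$\|D\Pi\|\le K\varepsilon^{-1}e^{-1/(K\varepsilon)}<\tfrac12.$$

The return map along each cycle of Eq. (11) is thus a contraction of a disc. It yields one exponentially stable limit cycle, and every orbit meeting a disc tends to one of these cycles. The increment $\ell$ is a lattice vector, so it equals the sum of the displacements along the arcs. Equation (4) follows from the duration estimate, Eq. (3) and $dR^2=O(d^{-1/3})$.

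*Remaining orbits.* Apply Lemma 1 with $r_0$ sufficiently small compared with $\eta$, and consider an orbit that remains in $\{R<r_0\}$. If it is ever outside the three cubes, Lemma 2 brings it to $u=-\eta$ with the estimates used above. It then meets a disc.

Otherwise the orbit stays in one cube, and its limit set lies in the center manifold. An equilibrium there satisfies $XY^2=A_1/G_1$ and $X^2Y=bA_2/G_2$, which confines $(X,Y)$ to a bounded set independent of $\varepsilon$. By $C^1$ convergence to Eq. (7), the cube contains exactly one equilibrium, a saddle.

A closed orbit or homoclinic loop of the planar system would enclose another equilibrium. By the Poincaré–Bendixson theorem, the saddle is therefore the only nonempty compact invariant set in the cube, and the orbit tends to it. These three saddles and the five equilibria of Lemma 1 give eight in total. ∎

Because $\rho<1$, three of the transitions (11) hold in all cases:

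$$(2,1)\to(1,3),\qquad(3,1)\to(1,2),\qquad(3,2)\to(2,1).\tag{12}$$

## IV. Stationary synchronization state

In the states called stationary in Ref. [8], the oscillators do not exchange partners.

### A. 4:0 state

Theorem 1 excludes stable locking at large $d$, although Ref. [8] observes it for one frequency set at $d\le30$. The next result shows that locking can persist to large coupling when the frequencies form two tight pairs. Here $\nu_3$ has its original sign.

**Proposition 2.** *Fix $\alpha\in(\pi/2,\pi)$ and $\nu_1>0$. Let $d\to\infty$ with $\nu_2\sqrt d$ and $\nu_3\sqrt d$ fixed. If*

$$0<-d\,\nu_2\nu_3<\frac4{27}\,\frac{\sin^3\alpha}{\cos^2\alpha}\,\nu_1^3,\tag{13}$$

*then for large $d$ there is an exponentially stable locked state near $V_{23}$.*

*Proof.* Put $x=(\pi/2+\varepsilon W,\sqrt\varepsilon X,\sqrt\varepsilon Y)$ and $\nu_{2,3}=\sqrt\varepsilon\,n_{2,3}$, and let $q=XY+\beta W$. Equation (2) becomes

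$$W'=\nu_1-W+\beta XY+O(\varepsilon),\quad X'=\varepsilon[n_2-qY+O(\varepsilon)],\quad Y'=\varepsilon[n_3-qX+O(\varepsilon)].$$

On the attracting critical manifold, $q=\kappa XY+\beta\nu_1$. Equilibria of the slow system are $(X,Y)=(n_3,n_2)/q$, where

$$q^2(\beta\nu_1-q)=-\kappa n_2n_3.$$

Their Jacobian has trace $-\kappa(X^2+Y^2)$ and determinant $q(2\beta\nu_1-3q)$. A root with $0<q<2\beta\nu_1/3$ exists exactly when Eq. (13) holds. It is a hyperbolic sink of the slow system, and so persists for small $\varepsilon$ [15]. ∎

The locked example of Ref. [8] has $\nu=10^{-3}(2.9175,\,0.1525,\,-0.0225)$, with the sign required by Eq. (13). Evaluated at these values, the asymptotic condition reads $d\lesssim1.3\times10^3$. This extends far beyond the range simulated there.

We now allow any $N$ and drop the ordering of the frequencies. A locked state is *linearly unstable* if its Jacobian has an eigenvalue with positive real part.

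**Theorem 2.**

*(i) Let $N\ge4$ be even, let $\alpha=\pi$, and suppose the $\gamma_j$ are not all equal. For every $d>0$, all locked states are linearly unstable.*

*(ii) Let $N\ge6$ be even, let $\alpha\in(\pi/2,\pi]$, and suppose the $\gamma_j$ are pairwise distinct. For all sufficiently large $d$, all locked states are linearly unstable.*

*(iii) Let $N\ge3$ be odd and let $\alpha\in(\pi/2,\pi]$. Put $g_j=\gamma_j-\bar\gamma$ and $M=\max_j|g_j|$. If*

$$\sqrt{M^2-g_1^2}>\sum_{k=2}^N\sqrt{M^2-g_k^2},\tag{14}$$

*then an exponentially stable locked state exists for all sufficiently large $d$.*

Condition (14) defines an open set, which contains $\gamma=(0,1,-1,\dots,1,-1)$.

A locked state of nonidentical oscillators has $Z\ne0$. Put $\chi=\pi-\alpha$, $r=NR$, $H=dR$ and $\theta_j=\varphi_j-\arg Z-\chi$. Let $c$ and $s$ be the vectors with entries $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. Locking is equivalent to

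$$\gamma_j+Hs_j=\omega,\qquad \sum_jc_j=r\cos\chi,\qquad\sum_js_j=-r\sin\chi,\qquad r=\frac{NH}d,\tag{15}$$

for some constant $\omega$. The Jacobian is $\frac dN(rD-B)$, where

$$D=\operatorname{diag}(c_j),\qquad B_{jk}=\cos(\theta_j-\theta_k-\chi).$$

The matrix $B$ vanishes on $E=\{c,s\}^\perp$ and maps into $E^\perp$. Its symmetric part is $\cos\chi\,(cc^T+ss^T)$.

**Lemma 4.** *Let $N\ge4$ be even, $\sum s_j=0$ and $\sum c_j=r\ge0$. Suppose either that $r>0$, or that $N\ge6$ and at least three $c_j$ are nonzero. Then $\xi^TD\xi>0$ for some $\xi\in E$.*

*Proof.* Choose any $n$ indices, and let $y=\sum s_k$ and $v=\sum c_k^2$ over them. A sum $\Xi$ of independent random signs with means $s_k$ has mean $y$ and variance $v$. For odd $n$ we have $\Xi^2\ge1$, and for even $n$ we have $\Xi^2\pm2\Xi\ge0$. Taking expectations gives

$$y^2+v\ge1\quad(n\text{ odd}),\qquad y^2\pm2y+v\ge0\quad(n\text{ even}).\tag{16}$$

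The first inequality is a form of the classical fact that an odd number of unit vectors in a half-plane has a sum of length at least one.

Let $c_1,\dots,c_p$ be the positive entries of $c$, so that $p\ge1$. Put $a_k=-c_k\ge0$ for $k>p$, and $a=\sum_{k>p}a_k$. Define $y,v$ using the indices $k>p$.

If $p\ge3$, take any nonzero $\xi\in E$ supported on the first three indices.

If $p=1$, Eq. (16) gives $c_1^2=1-y^2\le v\le a^2$, whereas $c_1=a+r$. Hence $r=0$ and only one $a_k$ is nonzero. The hypotheses exclude this.

Let $p=2$ and $\xi^0=(c_2,-c_1,0,\dots,0)$. Then $c\cdot\xi^0=0$ and $(\xi^0)^TD\xi^0>0$. If some $c_k=0$, changing the $k$th entry of $\xi^0$ makes it orthogonal to $s$ without affecting either property. We may therefore assume that all $a_k>0$. We claim that

$$\frac1{c_1}+\frac1{c_2}<\sum_{k>2}\frac1{a_k}.\tag{17}$$

Suppose two unit vectors with positive abscissas have sum $(X,\pm y)$. By the half-sum formulas, the product of the abscissas is $[(X^2+y^2)^2-4y^2]/[4(X^2+y^2)]$. The sum of their reciprocals is therefore

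$$\Psi(X)=\frac{2X}{X^2+y^2-2|y|}+\frac{2X}{X^2+y^2+2|y|},$$

and both denominators are positive. In particular, the left side of Eq. (17) is $\Psi(a+r)$.

For $N=4$, the right side is $\Psi(a)$, and $r>0$. For $X\ge a$, the first term of $\Psi$ has derivative at most $-2/X^2$, because $|y|\le2$. The second has derivative less than $2/X^2$. So $\Psi$ is strictly decreasing, which proves Eq. (17).

For $N\ge6$, Eq. (16) gives

$$\Psi(a+r)\le\frac{4(a+r)}{(a+r)^2-v}\le\frac{4a}{a^2-v}.$$

On the other hand,

$$(a^2-v)\sum_{k>2}\frac1{a_k}\ge2\sum_{2<k<l}a_ka_l\Big(\frac1{a_k}+\frac1{a_l}\Big)=2(N-3)a\ge6a.$$

This proves Eq. (17) in the remaining case.

Now put $\zeta_j=s_j/c_j$. Then $c\cdot\zeta=0$, and $s\cdot\zeta=\sum_j1/c_j-r<0$ by Eq. (17). The vector $\xi=\xi^0-\frac{s\cdot\xi^0}{s\cdot\zeta}\zeta$ belongs to $E$, and

$$\xi^TD\xi=(\xi^0)^TD\xi^0-\frac{(s\cdot\xi^0)^2}{s\cdot\zeta}>0.\qquad∎$$

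*Proof of Theorem 2.* (i) For $\chi=0$ the Jacobian is symmetric. The vector from Lemma 4 gives $\xi^T(rD-B)\xi=r\,\xi^TD\xi>0$, so there is a positive eigenvalue.

(ii) Suppose there are locked states that are not linearly unstable along a sequence $d\to\infty$. Define $W=(2I+B/r)^{-1}$, where $I$ is the identity matrix. Since the symmetric part of $B$ is nonnegative, $\|W\|\le1/2$. Also, $W-I/2$ has rank at most two. The eigenvalues of $D-B/r$ are the zeros of

$$\Phi(\lambda)=\det\big[I+W((\lambda-2)I-D)\big].$$

Pass to a subsequence along which $W$, $r$ and the angles converge, and $H$ tends to a finite or infinite limit. The limiting $\Phi$ is not identically zero, because $\Phi(2)=\det(I-WD)\ne0$. By Hurwitz's theorem, a positive zero of this limit gives a contradiction. We find one in each case.

If $H\to\infty$, Eq. (15) shows that all limiting $s_j$ are equal. Hence $c_j=\pm c_*$ with $c_*\ge0$. If $c_*=0$, Eq. (15) gives $r=0$ and then $s_j=0$, which is impossible. Since $\sum c_j\ge0$, at least $N/2\ge3$ entries equal $c_*>0$. Some $\xi\ne0$ therefore satisfies both $D\xi=c_*\xi$ and $W\xi=\xi/2$. This gives $\Phi(c_*)=0$.

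If $H$ stays bounded, then $r\to0$ and the limiting $s_j$ are pairwise distinct. Thus $c,s$ are linearly independent, and at most two $c_j$ vanish. The limit of $B$ is invertible on $E^\perp$, so $W\to\Pi_E/2$, where $\Pi_E$ is the orthogonal projection onto $E$. The zeros of the limiting $\Phi$ are then the eigenvalues of the symmetric operator $\Pi_ED|_E$. One of them is positive by Lemma 4.

(iii) Seek a solution of Eq. (15) with $s_j=(\omega-\gamma_j)/H$, $c_1>0$, and $c_k=-a_k<0$ for $k\ge2$. At $1/d=0$ the equations reduce to $\omega=\bar\gamma$ and

$$\sqrt{H^2-g_1^2}-\sum_{k\ge2}\sqrt{H^2-g_k^2}=0.$$

The left side is positive at $H=M$ by Eq. (14), and negative for large $H$. At a root $H>M$ we have $c_1=\sum a_k$, so its derivative $1/c_1-\sum1/a_k$ is negative. The implicit function theorem in $(\omega,H)$ continues the solution to all large $d$.

In the limit, $c,s$ are independent, since otherwise all $|c_j|$ would be equal. Two eigenvalues of $rD-B$ tend to those of $-B|_{E^\perp}$, which have negative real parts. As in (ii), the other $N-2$ eigenvalues, divided by $r$, tend to those of $\Pi_ED|_E$. For $\xi\in E$, the Cauchy–Schwarz inequality gives

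$$\xi^TD\xi=\frac{\big(\sum_{k\ge2}a_k\xi_k\big)^2}{\sum_{k\ge2}a_k}-\sum_{k\ge2}a_k\xi_k^2\le0,$$

with equality only for constant vectors. Thus all eigenvalues have negative real parts, except for the simple zero due to the common rotation. ∎

### B. 2:2 state

We return to Theorem 1. In case (a), Eq. (11) gives the cycle

$$(1,2)\to(1,3)\to(1,2).$$

The arc $(2,3)$ maps to $(2,1)$ or $(3,1)$. By Eq. (12), every arc therefore leads to this cycle. Its increment is $\ell=\pi(1,0,0)$, and Eq. (4) gives

$$\Omega_1=\Omega_2=\frac{\gamma_1+\gamma_2}2+\frac{d\sin\alpha}4+O(d^{-1/3}),$$

$$\Omega_3=\Omega_4=\frac{\gamma_3+\gamma_4}2+\frac{d\sin\alpha}4+O(d^{-1/3}).$$

This proves, with an error estimate, the expressions checked numerically in Ref. [8]. The 2:2 example shown there at $d=20$ has $\nu_2/\nu_1\approx0.18$ and belongs to case (a).

## V. Switching synchronization state

In the remaining cases $\nu_2>\rho\nu_1$. Hence $(1,2)\to(2,3)$, and the oscillators exchange partners periodically.

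### A. 3:1 state

In cases (c) and (d), Eq. (11) has the cycle

$$(1,2)\to(2,3)\to(3,1)\to(1,2).$$

The other three arcs form the chain $(3,2)\to(2,1)\to(1,3)$. In case (c), $(1,3)\to(1,2)$, so the attractor is unique. In case (d), $(1,3)\to(3,2)$, and the chain closes into a second cycle. The two coexisting attractors visit the three pairings in opposite orders.

Each cycle uses one arc of each circle. Restoring the sign of $\nu_3$, we obtain $\ell=\frac\pi2(1,1,\operatorname{sgn}\nu_3)$ and

$$T=\frac\pi2\Big(\frac1{\nu_1}+\frac1{\nu_2}+\frac1{|\nu_3|}\Big)+O(d^{-1/3}).$$

For $\nu_3>0$ the fastest oscillator separates: $\Omega_2=\Omega_3=\Omega_4=\Omega_1-2\pi/T$. For $\nu_3<0$ the slowest one separates: $\Omega_1=\Omega_2=\Omega_3=\Omega_4+2\pi/T$.

### B. 2:1:1 state

In case (b), the cycle is

$$(1,2)\to(2,3)\to(2,1)\to(1,3)\to(1,2).$$

Both remaining arcs lead to it by Eq. (12). Its increment is $\ell=\pi(1,1,0)$, so

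$$T=\pi\Big(\frac1{\nu_1}+\frac1{\nu_2}\Big)+O(d^{-1/3}),\qquad \Omega_1-\frac{2\pi}T=\Omega_2=\Omega_3=\Omega_4+\frac{2\pi}T.\tag{18}$$

This completes the proof of Theorem 1. ∎

The two unsynchronized oscillators thus obey the exact resonance $\Omega_1+\Omega_4=2\Omega_2$. Partners are exchanged at every second vertex, which explains the pattern noticed in Ref. [8].

The switching example of Ref. [8] has $\nu=10^{-3}(1.5725,\,1.2925,\,0.3625)$. Its ratios $\nu_2/\nu_1\approx0.82$ and $\nu_3/\nu_2\approx0.28$ place it in case (b), and the leading term of Eq. (18) is $4428$. That paper reports a 2:1:1 state with period $4420$ at $d=30$. By Theorem 1, the 3:1 state it reports for the same frequencies at $d=10$ cannot persist to arbitrarily strong coupling.

## Conclusion

For four strongly repelling oscillators with generic frequencies, one saddle connection in the planar system (7) determines all attractors. They consist of one 2:2 cycle, one 2:1:1 cycle, one 3:1 cycle, or two 3:1 cycles. The limiting boundaries between these cases, and the limiting periods, are the same for every repulsive phase shift. In larger ensembles with distinct frequencies, stable locking at arbitrarily strong repulsion is possible for odd $N$ and impossible for even $N$.

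Theorem 1 and parts (ii) and (iii) of Theorem 2 are asymptotic: the required coupling depends on $\alpha$ and the frequencies, and we have not bounded it explicitly. The constant $\rho$ is characterized and bracketed, but not given in closed form. The case $\nu_3=0$ and the bifurcations on the boundaries between the four cases remain open.

## Data availability

No data were generated. All simulation values quoted above are from Ref. [8].
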